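\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\No}{\mathsf{N}_1}
\newcommand{\Ko}{\mathsf{K}_1}
\newcommand{\ko}{\mathsf{k}}
\newcommand{\Nm}{\mathcal{N}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{The Narkiewicz--\'Sliwa conjecture and its inverse problem for elementary $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group. The Narkiewicz constant $\No(G)$ is the greatest length of an indexed sequence of non-zero elements of $G$ that has exactly one partition into minimal zero-sum sequences. Narkiewicz and \'Sliwa conjectured in 1982 that it is the sum of the invariant factors of $G$. We prove their conjecture for all elementary $p$-groups, that is, $\No(C_p^r)=rp$ for every prime $p$ and every rank $r$, and we determine all extremal sequences. The proof uses the recent solution of the permanent conjecture of Alon, Linial, and Meshulam. As applications, we obtain the asymptotic formula, including its leading coefficient, for the number of integers with unique factorization in a number field with class group $C_p^r$, and we prove the cross number conjecture of Gao and Wang for $C_p^r\oplus C_n$ with $n$ any prime power.
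\end{abstract}

\section{Introduction}

The problem treated in this paper goes back to the work of W.~Narkiewicz on algebraic integers with unique factorization. Let $K$ be a number field with non-trivial class group $G$. Let $F(x)$ count the non-zero principal ideals of norm at most $x$ whose generators factor into irreducibles in only one way, up to order and units. Then there is a constant $C>0$ such that
\begin{equation}
\label{eq_asymp}
F(x)\sim C\,x(\log x)^{-1+1/|G|}(\log\log x)^{\No(G)}
\end{equation}
(see \cite{nar72,nar79} and \cite[Section 9.3]{GHK}). The exponent $\No(G)$, now called the first Narkiewicz constant, depends on $G$ only. It is the greatest length of an indexed sequence of non-zero elements of $G$ having exactly one partition into minimal zero-sum sequences (see Section \ref{sec_prel} for the definitions).

Write $G\cong C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$. Taking $n_i$ copies of a generator of the $i$-th summand, for each $i$, shows that $\No(G)\ge n_1+\dots+n_r$. In 1982, W.~Narkiewicz and J.~\'Sliwa \cite{NS} conjectured that equality holds.

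We outline the earlier work on this conjecture. It has long been known for cyclic groups and for the groups $C_2^r$ and $C_3^r$ (see \cite{nar79,NS} and \cite[Section 6.2]{GHK}). Following partial results in \cite{gao97,GGW}, it was proved for $C_p^2$ by W.~Gao, Y.~Li, and J.~Peng \cite{GLP}, and then for all groups of rank two by W.~Gao, J.~Peng, and Q.~Zhong \cite{GPZ}. In the opposite direction, G.~Wang \cite{wang} recently gave counterexamples of every rank at least five. They come from groups with an unexpectedly large Davenport constant, a phenomenon that J.E.~Olson's theorem \cite{olson} excludes for $p$-groups. It is therefore natural to ask whether the conjecture holds for $p$-groups. The results just listed leave this undecided even for $C_p^r$ with $p\ge 5$ and $r\ge 3$.

We prove the conjecture for $C_p^r$, for all $p$ and $r$, and solve the associated inverse problem. The extremal sequences consist of $r$ minimal zero-sum sequences of length $p$, arranged along a complete flag of subgroups (see Theorem \ref{thm_main}). The deep input to the proof is a theorem on permanents, conjectured by N.~Alon, N.~Linial, and R.~Meshulam \cite{ALM} and proved in the recent preprint \cite{WPC}, which we quote (see Theorem \ref{thm_perm}). Our contribution is to show that one non-vanishing permanent determines the structure of a long sequence with unique factorization. We do not settle the conjecture for $p$-groups that are not elementary.

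The direct result gives the exponent in \eqref{eq_asymp}, and the inverse result gives the constant $C$ (see Corollary \ref{cor_count}). We also obtain new cases of a weighted analogue of the conjecture, due to W.~Gao and L.~Wang \cite{GW} (see Corollary \ref{cor_cross}).

\section{Preliminaries}
\label{sec_prel}

We write $\N$ and $\N_0$ for the sets of positive and of non-negative integers, and $[a,b]$ for $\{z\in\Z\colon a\le z\le b\}$. Abelian groups are written additively, and $C_n$ is a cyclic group of order $n$. For a finite abelian group $G$ and $n\in\N$, let $G[n]=\{g\in G\colon ng=0\}$. The letters $p$ and $q$ stand for primes. We regard $C_p^r$ as a vector space over $\F_p$, and the words basis and independent refer to this structure.

By a \emph{sequence} over $G$ we mean a family $S=(g_u)_{u\in I}$ of elements of $G$ with a finite index set $I$; its length is $|I|$. It matters that equal terms with different indices are distinguished, as they represent different prime ideals in the same class. For $J\subset I$, let $\sigma(J)=\sum_{u\in J}g_u$. We call $J$ a \emph{zero-sum set} if $\sigma(J)=0$, and a \emph{block} if it is minimal among the non-empty zero-sum sets. Removing blocks one at a time shows that every zero-sum set is a disjoint union of blocks.

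We call $S$ \emph{non-overlapping} if its terms are non-zero and its blocks are pairwise disjoint. In this case the zero-sum sets are precisely the unions of blocks, and every block has at least two elements. The following facts are immediate.
\begin{itemize}
\item A sequence of non-zero terms is non-overlapping if and only if the intersection of any two zero-sum sets is a zero-sum set.
\item Subsequences of non-overlapping sequences are non-overlapping.
\item If $\sigma(I)=0$, then every block occurs in some partition of $I$ into blocks. Hence, this partition is unique if and only if the blocks are pairwise disjoint.
\end{itemize}

The \emph{cross number} of $S$ is $\ko(S)=\sum_{u\in I}1/\ord g_u$. By the last fact, the two invariants that we study can be defined as follows. As $S=(g_u)_{u\in I}$ ranges over the non-overlapping sequences over $G$ with $\sigma(I)=0$,
\begin{itemize}
\item $\No(G)$ is the maximum of $|I|$;
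\item $\Ko(G)$ is the maximum of $\ko(S)$.
\end{itemize}

\section{Main result and Discussion}
\label{sec_res}

Our main result does not require the sequence to have sum zero. This variant of the problem has been studied under the name of the revised Narkiewicz constant (see, e.g., \cite{FZ}), and we need it for both applications.

\begin{theorem}
\label{thm_main}
Let $p$ be a prime, let $r\in\N$, and let $S=(g_u)_{u\in I}$ be a sequence over $G=C_p^r$.
\begin{enumerate}
\item If $S$ is non-overlapping, then $|I|\le rp$.
\item The sequence $S$ is non-overlapping of length $rp$ if and only if there are a basis $(e_1,\dots,e_r)$ of $G$ and a partition $I=B_1\cup\dots\cup B_r$ such that, for each $i\in[1,r]$,
\begin{enumerate}
\item $|B_i|=p$ and $\sigma(B_i)=0$, and
\item $g_u\in e_i+\langle e_1,\dots,e_{i-1}\rangle$ for each $u\in B_i$.
\end{enumerate}
In this case, the blocks of $S$ are $B_1,\dots,B_r$, and each element of $G$ equals $\sigma(J)$ for some $J\subset I$.
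\end{enumerate}
In particular, $\No(C_p^r)=rp$.
\end{theorem}

We refer to the sequences in part 2 as \emph{extremal}. Note that they automatically have sum zero.

To see where the difficulty lies, suppose that $S$ is non-overlapping with $k$ blocks. Deleting one term from each block leaves a sequence without blocks, so Olson's theorem gives $|I|\le r(p-1)+k$. This suffices if $k\le r$. However, $k$ can be much larger. The terms $\pm2^je_i$ with $i\in[1,r]$ and $0\le j<\lfloor\log_2p\rfloor$ form a non-overlapping sequence with $r\lfloor\log_2p\rfloor$ blocks. One has to show that many short blocks cannot occur together with sufficiently long ones.

We turn to the applications. Let
\[a_r(p)=\sum_{D}(p^{p-2}-1)^{|D|},\]
where $D$ ranges over the directed graphs on $[1,r]$ without directed cycles, $|D|$ is the number of arcs of $D$, and $0^0=1$. For example, $a_1(p)=1$, $a_2(p)=2p^{p-2}-1$, and $a_r(2)=1$. For a number field $K$ with class number $h$, we write $\Nm$ for the norm of ideals and set
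\[Z_K(s)=\prod_{\mathfrak p\text{ principal}}(1-\Nm\mathfrak p^{-s})^{-1},\qquad c_K=\lim_{s\to1^+}(s-1)^{1/h}Z_K(s).\]
This limit exists and is positive, by the classical fact that, for each ideal class $g$, the function
\begin{equation}
\label{eq_primes}
\sum_{\mathfrak p\in g}\Nm\mathfrak p^{-s}-\frac1h\log\frac1{s-1}
\end{equation}
has a finite limit as $s\to1^+$.

\begin{corollary}
\label{cor_count}
Let $K$ be a number field with class group $C_p^r$, where $r\in\N$, and let $h=p^r$. Then
\[F(x)\sim\frac{c_K\,|\GL_r(\F_p)|\,a_r(p)}{\Gamma(1/h)\,r!\,(p!)^r\,h^{rp}}\;x(\log x)^{-1+1/h}(\log\log x)^{rp}.\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm_main}, formula \eqref{eq_asymp} holds with exponent $rp$. It remains to find $C$.

First, we count the extremal sequences with index set $[1,rp]$. There are $(rp)!/(r!\,(p!)^r)$ choices for the partition into blocks. Fix one, number its parts, and let $f_i$ be the term with the least index in the $i$-th part. Then $(f_1,\dots,f_r)$ is a basis, which can be chosen in $|\GL_r(\F_p)|$ ways. In the $i$-th part, all $f_i$-coordinates equal $1$. For $j\ne i$, the $f_j$-coordinates of the other $p-1$ terms of this part form a vector with sum $0$, and there are $p^{p-2}-1$ such vectors other than zero. Draw an arc from $i$ to $j$ if this vector is non-zero. Condition (b) holds for some ordering of the parts if and only if the resulting graph has no directed cycle. Thus, the number of extremal sequences is $(rp)!\,\Theta$, where
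\[\Theta=\frac{|\GL_r(\F_p)|\,a_r(p)}{r!\,(p!)^r}.\]

Let $\mathfrak a$ be an ideal counted by $F$. Write $\mathfrak a=\mathfrak b\mathfrak c\mathfrak d$, where $\mathfrak b$ is composed of the principal prime factors of $\mathfrak a$, the ideal $\mathfrak d$ is the product of the non-principal primes dividing $\mathfrak a$ exactly once, and $\mathfrak c$ is the remaining squarefull part. Two non-associated irreducible elements dividing $\mathfrak a$ both occur in its unique factorization, so their product divides $\mathfrak a$. Hence, no prime factor of $\mathfrak d$ divides both of them. In particular, the classes of the prime factors of $\mathfrak d$ form a non-overlapping sequence, and $\mathfrak d$ has at most $rp$ prime factors.

Suppose that it has exactly $rp$, so that this sequence is extremal. If $\mathfrak q$ were a prime factor of $\mathfrak c$, then by Theorem \ref{thm_main}.2 some irreducible element would generate $\mathfrak q\mathfrak d'$ with $(1)\ne\mathfrak d'\mid\mathfrak d$. This is impossible, as each prime factor of $\mathfrak d'$ also divides an irreducible divisor of $\mathfrak d$. So, $\mathfrak c=(1)$. Conversely, each ideal $\mathfrak b\mathfrak d$ with $\mathfrak d$ of this extremal type is counted by $F$.

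Put $L=\log\frac1{s-1}$. The sum of $\Nm\mathfrak c^{-1}$ over all squarefull ideals converges. Hence, by \eqref{eq_primes}, as $s\to1^+$,
\[\sum_{\mathfrak a}\Nm\mathfrak a^{-s}=Z_K(s)\bigl(\Theta\,(L/h)^{rp}+O(L^{rp-1})\bigr)\sim c_K\Theta h^{-rp}(s-1)^{-1/h}L^{rp}.\]
By \eqref{eq_asymp} and partial summation, the left-hand side is asymptotic to $C\,\Gamma(1/h)(s-1)^{-1/h}L^{rp}$. Comparing the two expressions gives $C$.
\end{proof}

For $m\in\N_0$, let $s_m(q)=\sum_{j=0}^{m-1}q^{-j}$. W.~Gao and L.~Wang \cite{GW} showed that
\[\Ko\Bigl(\bigoplus_i C_{q_i^{m_i}}\Bigr)\ge\sum_i s_{m_i}(q_i)\]
for arbitrary primes $q_i$, and they conjectured equality; see \cite{kriz,he} for work on this conjecture. The next result was obtained by D.~Kriz \cite{kriz} for $p\in\{2,3\}$ and in certain cases with $r\le 2$. The idea of reducing it to elementary groups by merging terms is his. We include a proof, which is short once the extremal sequences are known.

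\begin{corollary}
\label{cor_cross}
Let $p$ and $q$ be primes, not necessarily distinct, and let $r,m\in\N_0$. Then $\Ko(C_p^r\oplus C_{q^m})=r+s_m(q)$.
\end{corollary}

\begin{proof}
Let $G=C_p^r\oplus C_{q^m}$ and $s_m=s_m(q)$. We show that $\ko(S)\le r+s_m$ for every non-overlapping sequence $S=(g_u)_{u\in I}$ over $G$. For $m=0$ this follows from Theorem \ref{thm_main}.1. We proceed by induction on $m$. Let $m\ge1$, and assume that $S$ is a shortest counterexample.

We claim that if $q\mid n$ and $G[n]/G[n/q]\cong C_q$, then $S$ has at most $q$ terms of order $n$. Otherwise, by Theorem \ref{thm_main}.1, the images of these terms in $C_q$, which are non-zero, have two distinct intersecting blocks. If both were zero-sum sets of $S$, they would be blocks of $S$. So one of them, say $T$, satisfies $0\ne\sigma(T)\in G[n/q]$. As a block over $C_q$, it has $2\le|T|\le q$. Replace the terms indexed by $T$ with the single term $\sigma(T)$. The zero-sum sets of the new sequence correspond to those of $S$ that contain $T$ or are disjoint from it, so they are closed under intersection. The new sequence is shorter, and its cross number is at least $\ko(S)$. This contradiction proves the claim.

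First, suppose $q=p$. The claim applies to $n=p^j$ for $j\in[2,m]$, and by Theorem \ref{thm_main}.1 there are at most $(r+1)p$ terms of order $p$. Thus, $\ko(S)\le r+1+\sum_{j=2}^mp^{1-j}=r+s_m$, a contradiction. In particular, the bound holds for cyclic groups of prime power order.

Second, suppose $q\ne p$. Let $a\le rp$ and $b\le q$ be the numbers of terms of order $p$ and of order $q$, respectively. We use the following observation. Let $H$ be $G[p]$ or $G[q]$, and suppose that the terms lying in $H$, indexed by $I_H$, form an extremal sequence over $H$. If $T\subset I\setminus I_H$ and $\sigma(T)\in H$, then $T\cup T'$ is a zero-sum set for some $T'\subset I_H$. Intersecting it with the zero-sum set $I_H$ gives $\sigma(T')=0$, and so $\sigma(T)=0$. Therefore, the image $S'$ in $G/H$ of the terms outside $H$ is non-overlapping.

If $a=rp$, we take $H=G[p]$ and get $\ko(S)\le r+\ko(S')\le r+s_m$ from the cyclic case.

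If $b=q$, we take $H=G[q]$. Write $\ko(S)=a/p+1+y$. Then $\ko(S')=a/p+qy\le r+s_{m-1}$ by the induction hypothesis, and hence
\[\ko(S)\le1+(1-1/q)r+(r+s_{m-1})/q=r+s_m.\]

Finally, if $a<rp$ and $b<q$, then the claim, applied to $n=q^j$ and $n=pq^j$ for $j\in[1,m]$, gives
\[\ko(S)\le\Bigl(r-\frac1p\Bigr)+\Bigl(s_m-\frac1q\Bigr)+\frac{s_m}p\le r+s_m,\]
because $(s_m-1)/p<1/(p(q-1))\le1/q$. Each case contradicts the choice of $S$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}

We begin with the results taken from the literature and with two lemmas on the blocks of a sequence. The theorem is then obtained by combining them.

\subsection{Auxiliary results}

The following statement was conjectured by N.~Alon, N.~Linial, and R.~Meshulam \cite[Conjecture 4.3]{ALM}, in an equivalent form. It is a case of the Weighted Permanent Conjecture, proved in \cite{WPC}.

\begin{theorem}
\label{thm_perm}
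Let $A_1,\dots,A_p$ be invertible $n\times n$ matrices over $\F_p$. Let $M$ be the $(p-1)n\times pn$ matrix obtained by stacking $p-1$ copies of $(A_1\mid\dots\mid A_p)$. Then some $(p-1)n$ columns of $M$ form a matrix with non-zero permanent.
\end{theorem}

To find bases in a sequence, we use a theorem of A.~Horn \cite{horn}. For a sequence $(g_u)_{u\in I}$ over a vector space and $J\subset I$, let $\rk(J)$ be the dimension of the span of $(g_u)_{u\in J}$.

\begin{theorem}
\label{thm_horn}
Let $(g_u)_{u\in I}$ be a sequence over a vector space and let $t\in\N$. If $|J|\le t\rk(J)$ for each $J\subset I$, then $I$ is the disjoint union of $t$ sets, each of which indexes a linearly independent family.
\end{theorem}

We apply Theorem \ref{thm_perm} in the group algebra $\F_p[G]$, whose standard basis we denote by $(X^g)_{g\in G}$. The required translation is well-known (cf.~\cite{olson,peng,ALM}).

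\begin{lemma}
\label{lem_form}
Let $G=C_p^r$ with $r\in\N$, and let $d=r(p-1)$. There is a symmetric $d$-linear form $\Phi\colon G^d\to\F_p$ with the following properties.
\begin{enumerate}
\item For all $h_1,\dots,h_d\in G$,
\[\prod_{i=1}^d(1-X^{h_i})=\Phi(h_1,\dots,h_d)\sum_{g\in G}X^g.\]
In particular, every product of $d+1$ elements of the form $1-X^h$ is zero.
\item Each sequence that consists of $p$ bases of $G$ has a subsequence of length $d$ on which $\Phi$ does not vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis $(f_1,\dots,f_r)$ of $G$ and let $y_j=1-X^{f_j}$. Then $\F_p[G]=\F_p[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$, and the ideal $\mathfrak m=(y_1,\dots,y_r)$ satisfies $\mathfrak m^{d+1}=0$. For $h_i=\sum_ja_{ji}f_j$, let $\Phi(h_1,\dots,h_d)$ be the coefficient of $(y_1\cdots y_r)^{p-1}$ in $\prod_{i=1}^d\sum_ja_{ji}y_j$. This is a symmetric multilinear form.

We have $1-X^{h_i}\equiv\sum_ja_{ji}y_j$ modulo $\mathfrak m^2$. The only non-zero monomial of degree $d$ is $(y_1\cdots y_r)^{p-1}$, and it equals $\sum_gX^g$, since $y_j^{p-1}=\sum_{l=0}^{p-1}X^{lf_j}$. This proves 1.

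The matrix obtained by stacking $p-1$ copies of $(a_{ji})$ has permanent $((p-1)!)^r\,\Phi(h_1,\dots,h_d)$. Thus, 2 follows from Theorem \ref{thm_perm}.
\end{proof}

The next lemma is the main step. It shows that, for a non-overlapping sequence, a single non-zero value of $\Phi$ determines many other values. Multilinearity then turns these values into linear forms that separate the blocks. The special role of blocks of odd size, which appears in the proof, is already exploited in \cite{gao97,GLP}.

\begin{lemma}
\label{lem_key}
Let $G$, $d$, and $\Phi$ be as in Lemma \ref{lem_form}, and let $(g_u)_{u\in I}$ be a non-overlapping sequence over $G$. Suppose that $J\subset I$ satisfies $|J|=d$ and $\Phi((g_u)_{u\in J})\ne0$. Let $z_1,\dots,z_k$ be the elements of $I\setminus J$.
\begin{enumerate}
\item There are distinct blocks $B_1,\dots,B_k$ with $z_i\in B_i$ for each $i\in[1,k]$.
\item Let $(t_1,\dots,t_k)\in B_1\times\dots\times B_k$, let $i\in[1,k]$, and let $v\in B_i\setminus\{t_i\}$. Then there is a linear form $\lambda\colon G\to\F_p$ such that
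\[\lambda(g_v)=\lambda(g_{t_i})=1\quad\text{and}\quad\lambda(g_{t_j})=0\ \text{ for each }j\ne i.\]
\item For each $(t_1,\dots,t_k)\in B_1\times\dots\times B_k$, the elements $g_{t_1},\dots,g_{t_k}$ are independent. In particular, $k\le r$ and $|I|\le rp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y\subset I$, let
\[\pi(Y)=\prod_{u\in Y}(1-X^{g_u})=\sum_{T\subset Y}(-1)^{|T|}X^{\sigma(T)},\]
and let $c(Y)\in\F_p$ be the coefficient of $X^0$ in $\pi(Y)$. The zero-sum subsets of $Y$ are the unions of the blocks contained in $Y$, and these blocks are pairwise disjoint. Hence,
\begin{equation}
\label{eq_prod}
c(Y)=\prod_{B\subset Y}\bigl(1+(-1)^{|B|}\bigr),
\end{equation}
where the product is over blocks. On the other hand, Lemma \ref{lem_form}.1 gives
\begin{equation}
\label{eq_top}
c(Y)=\Phi((g_u)_{u\in Y})\ \text{ if }|Y|=d,\qquad c(Y)=0\ \text{ if }|Y|>d.
\end{equation}
Let $\gamma=c(J)$, so that $\gamma\ne0$.

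\medskip\noindent
1. All coefficients of $\pi(J)=\gamma\sum_gX^g$ are non-zero. Thus, for each $i$, there is some $T\subset J$ with $\sigma(T)=-g_{z_i}$. The zero-sum set $T\cup\{z_i\}$ is a union of blocks, so $z_i$ lies in a block $B_i\subset J\cup\{z_i\}$. This block contains no $z_j$ with $j\ne i$, and therefore $B_1,\dots,B_k$ are distinct.

\medskip\noindent
2. Any block other than $B_1,\dots,B_k$ is disjoint from these. So the blocks contained in $J$ are exactly those contained in $I_0=I\setminus(B_1\cup\dots\cup B_k)$, and $c(I_0)=\gamma$. By \eqref{eq_prod} and \eqref{eq_top}, for each $j\in[1,k]$,
\[0=c(J\cup\{z_j\})=\gamma\bigl(1+(-1)^{|B_j|}\bigr).\]
Thus, the factor belonging to $B_j$ in \eqref{eq_prod} vanishes. Consequently, for $I_0\subset Y\subset I$,
\begin{equation}
\label{eq_values}
c(Y)=\begin{cases}
0&\text{if }B_j\subset Y\text{ for some }j\in[1,k],\\
\gamma&\text{otherwise.}
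\end{cases}
\end{equation}

The set $W=I\setminus\{v,t_1,\dots,t_k\}$ contains $I_0$ and has $d-1$ elements. We define a linear form by
\[\lambda(x)=\gamma^{-1}\,\Phi\bigl(x,(g_u)_{u\in W}\bigr).\]
By \eqref{eq_top}, we have $\lambda(g_w)=\gamma^{-1}c(W\cup\{w\})$ for each $w\in I\setminus W$. If $w\in\{v,t_i\}$, then $W\cup\{w\}$ misses one element of each of $B_1,\dots,B_k$. If $w=t_j$ with $j\ne i$, then $W\cup\{w\}$ contains $B_j$. By \eqref{eq_values}, the form $\lambda$ has the required values.

\medskip\noindent
3. Each block has at least two elements. So, for each $i\in[1,k]$, part 2 provides a linear form that is $1$ at $g_{t_i}$ and $0$ at $g_{t_j}$ for $j\ne i$. This proves independence. Thus, $k\le r$ and $|I|=d+k\le rp$.
\end{proof}

For the inverse problem we also need the following lemma. Its proof is the usual shortest-cycle argument for matrices whose principal minors all vanish.

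\begin{lemma}
\label{lem_triang}
Let $(e_1,\dots,e_r)$ be a basis of a vector space $V$, and let $\det$ be the determinant with respect to this basis. Let $E_1,\dots,E_r\subset V$ with $e_i\in E_i$, and suppose that $\det(x_1,\dots,x_r)=1$ for all $(x_1,\dots,x_r)\in E_1\times\dots\times E_r$. Then, after renumbering the pairs $(e_i,E_i)$, we have $E_i\subset e_i+\langle e_1,\dots,e_{i-1}\rangle$ for each $i\in[1,r]$.
\end{lemma}

\begin{proof}
Taking $x_j=e_j$ for all $j\ne i$ shows that every element of $E_i$ has $e_i$-coordinate $1$. Consider the directed graph on $[1,r]$ with an arc from $i$ to $j\ne i$ whenever some element of $E_i$ has a non-zero $e_j$-coordinate. It suffices to show that this graph has no directed cycle, for then its vertices can be renumbered so that every arc leads to a smaller vertex.

Assume that there is a directed cycle, and let $(i_1,\dots,i_l)$ be a shortest one; here $l\ge2$, and we set $i_{l+1}=i_1$. By minimality, the arcs of the cycle are the only arcs between its vertices. For $a\in[1,l]$, choose $x_{i_a}\in E_{i_a}$ whose $e_{i_{a+1}}$-coordinate $\alpha_a$ is non-zero. For $j$ outside the cycle, let $x_j=e_j$. Then $\det(x_1,\dots,x_r)$ equals the principal minor indexed by $i_1,\dots,i_l$. This minor has diagonal entries $1$, and its only other non-zero entries are $\alpha_1,\dots,\alpha_l$. Hence,
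\[\det(x_1,\dots,x_r)=1+(-1)^{l-1}\alpha_1\cdots\alpha_l\ne1,\]
a contradiction.
\end{proof}

\subsection{Details of the proof}

We verify that the sequences described in the theorem have the stated properties, then prove the upper bound, and finally treat the case of equality.

\subsubsection{Properties of the listed sequences}

Let $S$ satisfy (a) and (b). Its length is $rp$, its sum is zero, and its terms are non-zero.

Let $T$ be a non-empty zero-sum set, and let $i$ be maximal with $T\cap B_i\ne\emptyset$. The $e_i$-coordinate of $\sigma(T)$ is $|T\cap B_i|$ modulo $p$, so $B_i\subset T$. Since $T\setminus B_i$ is again a zero-sum set, induction shows that $T$ is a union of some of the sets $B_1,\dots,B_r$. Thus, these sets are the blocks of $S$, and $S$ is non-overlapping.

To represent a given element of $G$, we first choose as many terms from $B_r$ as its $e_r$-coordinate requires. We then adjust the $e_{r-1}$-coordinate with terms from $B_{r-1}$, and so on. By (b), no step changes a coordinate fixed earlier.

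Taking $g_u=e_i$ for all $u\in B_i$ shows that such sequences exist, so $\No(G)\ge rp$.

\subsubsection{Proof of Theorem \ref{thm_main}.1}

Let $S$ be non-overlapping. We prove that
\begin{equation}
\label{eq_sparse}
|Y|\le p\rk(Y)\quad\text{for each }Y\subset I.
\end{equation}
Suppose otherwise, and let $Y$ be minimal with $|Y|>p\rk(Y)$. Let $H$ be the span of $(g_u)_{u\in Y}$ and let $n=\rk(Y)$. Since $Y\ne\emptyset$ and the terms are non-zero, we have $n\ge1$.

Fix $z\in Y$. By the minimality of $Y$ and Theorem \ref{thm_horn}, the set $Y\setminus\{z\}$ splits into $p$ sets indexing independent families in $H$. As $|Y\setminus\{z\}|\ge pn$, each of these families is a basis of $H$. By Lemma \ref{lem_form}.2, applied to $H$, the non-overlapping sequence $(g_u)_{u\in Y}$ over $H$ satisfies the hypothesis of Lemma \ref{lem_key}. Part 3 of that lemma gives $|Y|\le pn$, a contradiction.

Thus, \eqref{eq_sparse} holds, and the choice $Y=I$ yields $|I|\le rp$. Together with the lower bound, this shows that $\No(G)=rp$.

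\subsubsection{Proof of Theorem \ref{thm_main}.2}

Let $S$ be non-overlapping with $|I|=rp$. By \eqref{eq_sparse} and Theorem \ref{thm_horn}, the sequence consists of $p$ bases of $G$. By Lemma \ref{lem_form}.2, we can apply Lemma \ref{lem_key}, with $k=rp-r(p-1)=r$. Let $z_1,\dots,z_r$ and $B_1,\dots,B_r$ be as in that lemma, and put $e_i=g_{z_i}$. By Lemma \ref{lem_key}.3, these elements form a basis of $G$. Let $\det$ be the determinant with respect to it.

Let $(t_1,\dots,t_r)\in B_1\times\dots\times B_r$, let $i\in[1,r]$, and let $v\in B_i\setminus\{t_i\}$. The kernel of the form $\lambda$ from Lemma \ref{lem_key}.2 has dimension $r-1$, so it is spanned by the independent elements $g_{t_j}$ with $j\ne i$. It contains $g_v-g_{t_i}$. Therefore, replacing $t_i$ by $v$ does not change $\det(g_{t_1},\dots,g_{t_r})$. Starting from $(z_1,\dots,z_r)$ and changing one entry at a time, we conclude that this determinant equals $1$ on all of $B_1\times\dots\times B_r$.

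By Lemma \ref{lem_triang} with $E_i=\{g_u\colon u\in B_i\}$, condition (b) holds after renumbering. As $B_i$ is a block, we have $\sigma(B_i)=0$, and the $e_i$-coordinate of this equation shows that $p$ divides $|B_i|$. The $r$ non-empty sets $B_i$ are pairwise disjoint subsets of $I$, and $|I|=rp$. Hence, each of them has exactly $p$ elements, and together they cover $I$. So (a) holds as well, and the theorem is proved.

\end{document}
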